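\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\St}{\mathcal S^1}
\newcommand{\LL}{\mathscr L}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Inverting Parabolic Operators by a Geometric Series]{Inversion of Abstract Parabolic Operators in Homogeneous Function Spaces by a Geometric Series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Abstract parabolic operators, Gearhart--Pr\"uss theorem, absolutely summable spectrum, Neumann series}

\begin{abstract}
We give a short proof of the Gearhart--Pr\"uss type theorem of Baskakov and Krishtal: if a semigroup generator $A$ in a Banach space has a bounded resolvent on the imaginary axis, then $-d/dt+A$ is invertible on functions with absolutely summable spectrum. One telescoping geometric series yields existence, uniqueness, and the norm estimate. We also show that the quadratic growth of this estimate in the resolvent bound cannot be reduced.
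\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the invertibility of the operator
\begin{equation}\label{op}
\LL=-d/dt+A
\end{equation}
in a homogeneous space $\F=\F(\RR,X)$. Here $X\ne\{0\}$ is a complex Banach space and $A$ generates a $C_0$-semigroup $T$ on $X$. Definitions \ref{defhom} and \ref{defop} give the exact meaning of $\F$ and $\LL$.

For $\F=C_0$ or $L^p$, $1\le p<\infty$, invertibility of $\LL$ amounts to \emph{hyperbolicity} of $T$, which means that the spectrum of $T(1)$ misses the unit circle \cite[Theorem 2.39]{CL}. In a Hilbert space, by the theorem of Gearhart and Pr\"uss \cite{G,P}, hyperbolicity is equivalent to
\begin{equation}\label{res}
\sigma(A)\cap i\RR=\emptyset,\qquad M=\sup_{a\in\RR}\|(A-iaI)^{-1}\|<\infty.
\end{equation}
In a general Banach space \eqref{res} is weaker \cite[Counterexample IV.2.7]{EN}, and hyperbolicity is characterized by Fourier multiplier properties of the resolvent \cite{LS}. A.~Baskakov and I.~Krishtal showed that \eqref{res} nevertheless suffices if $\F$ is replaced by its subspace $\F_{as}$ of functions with absolutely summable spectrum (Definition \ref{defas}).

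\begin{thm}[{\cite[Theorem 4.1]{BK}}]\label{thmBK}
If $\F$ is homogeneous and \eqref{res} holds, then $\LL$ is invertible in $\F_{as}$ and
\begin{equation}\label{oldest}
\|\LL^{-1}\|\le\frac{18}{\pi}M\left(4+4M+2M^2\right)^{1/2}.
\end{equation}
\end{thm}

The proof in \cite{BK}, the only one known to us, has three parts. Injectivity comes from locating the Beurling spectrum of the elements of $\ker\LL$. Solvability for data with compact spectrum comes from the inverse Fourier transform of a truncated resolvent, a construction also found in \cite{BG}. Finally, two integrations by parts give a uniform $L^1$-bound for such operator-valued Fourier integrals.

We replace all three parts by one identity. Put $R=(A-iaI)^{-1}$ and $D=d/dt-ia$, so that $\LL=R^{-1}-D$. The sum
\begin{equation}\label{idea}
\LL\sum_{k=0}^{m-1}R^{k+1}D^ku=u-R^mD^mu
\end{equation}
telescopes. If $u$ is cut off by a Fej\'er kernel to frequencies within $1/(2M)$ of $a$, the last term is $O(2^{-m})$ and the series has norm at most $2M$. At most $4M+2$ such cutoffs cover a frequency interval of length $2$, and we arrive at $\|\LL^{-1}\|\le 2M(4M+2)$, which implies \eqref{oldest}. No spectral theory of Banach modules is needed, and the resolvent is neither differentiated nor Fourier transformed.

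The ingredients are classical. The series in \eqref{idea} is the usual series solution of Sylvester's operator equation \cite{BR}, whose connection with \eqref{op} is developed in \cite{VS}. Its convergence rests on a special case of Bernstein's inequality, which we prove. The final summation over frequency intervals is taken from \cite{BK}. Our contribution is the observation that, at the scale $1/M$, this series proves the whole theorem, constant included.

The plan of the paper is the following. Section \ref{sec:prelim} describes the function spaces, and Section \ref{sec:basic} verifies three routine facts about mild solutions. In Section \ref{sec:main} we prove Theorem \ref{main}, which contains Theorem \ref{thmBK}. Section \ref{sec:ex} gives an example in which $\|\LL^{-1}\|$ is of order $M^2$.

\section{Preliminaries}\label{sec:prelim}

Here we fix the notation and recall the spaces used in \cite{BK}. We write $B(X)$ for the algebra of bounded operators on $X$, and $\hat f(\lambda)=\int_\RR f(t)e^{-i\lambda t}dt$ for $f\in L^1(\RR)$. The Stepanov space $\St$ is formed by the locally Bochner integrable $x:\RR\to X$ with
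\[
\|x\|_{\St}=\sup_{t\in\RR}\int_t^{t+1}\|x(s)\|\,ds<\infty.
\]
Functions that agree almost everywhere are identified. A \emph{kernel} is a function $G:\RR\to B(X)$ such that $G(\cdot)v$ is measurable for each $v\in X$ and $\|G(\cdot)\|$ has an integrable majorant; $\|G\|_1$ is the infimum of the integrals of these majorants. We set $(G*x)(t)=\int_\RR G(r)x(t-r)\,dr$ and regard $f\in L^1(\RR)$ as the kernel $fI$.

\subsection{Homogeneous spaces}

\begin{defn}\label{defhom}
A Banach space $\F$ of functions $\RR\to X$ is called \emph{homogeneous} when
\begin{enumerate}
\item $\F\subseteq\St$, and the inclusion is continuous;
\item translations act isometrically on $\F$;
\item each $C\in B(X)$ acts pointwise on $\F$ with norm at most $\|C\|$;
\item each kernel $G$ acts on $\F$ by convolution with norm at most $\|G\|_1$;
\item only $x=0$ satisfies $f*x=0$ for every $f\in L^1(\RR)$.
\end{enumerate}
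\end{defn}

From now on $\F$ is homogeneous, and $\|x\|$ is the norm of $x$ in $\F$. If $f$ is smooth, $f^{(k)}\in L^1(\RR)$ for all $k\ge0$, and $x\in\F$, then by Fubini's theorem the distributional derivatives of $f*x$ are the locally integrable functions $f^{(k)}*x$. Thus $f*x$ is smooth and $(f*x)'=f'*x$.

\subsection{The Fej\'er kernel and the space $\F_{as}$}

The Fej\'er kernel is
\[
\phi=g^2,\quad\text{where}\quad g(t)=\frac1{\sqrt{2\pi}}\int_{-1/2}^{1/2}e^{i\lambda t}d\lambda.
\]
Its Fourier transform is the triangle $\hat\phi(\lambda)=\max\{1-|\lambda|,0\}$. For $a\in\RR$ let $\phi_a(t)=e^{iat}\phi(t)$. Then $\hat\phi_a=\hat\phi(\cdot-a)$ and $\sum_{n\in\ZZ}\hat\phi_n=1$.

\begin{lem}\label{bern}
For every $k\ge0$ we have $\|\phi^{(k)}\|_1\le1$.
\end{lem}

\begin{proof}
Plancherel's theorem gives $\|g^{(j)}\|_2\le2^{-j}$. By the Leibniz rule and the Cauchy--Schwarz inequality, $\|\phi^{(k)}\|_1\le\sum_{j=0}^k\binom kj2^{-j}2^{-(k-j)}=1$.
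\end{proof}

\begin{defn}\label{defas}
The space of functions with \emph{absolutely summable spectrum} is
\[
\F_{as}=\Big\{x\in\F:\ \|x\|_{as}=5\sum_{n\in\ZZ}\|\phi_n*x\|<\infty\Big\}.
\]
\end{defn}

This is the norm to which \eqref{oldest} refers; the factor $5$ plays no role here. The equivalent norm $\int_\RR\|\phi_a*x\|\,da$ is also used in \cite{BK}. By \eqref{apriori} below, our estimate holds for both norms with the same constant.

\begin{lem}\label{sum}
If $y\in\F_{as}$, then $y=\sum_{n\in\ZZ}\phi_n*y$ in $\F$. In particular, $\|y\|\le\|y\|_{as}$.
\end{lem}

\begin{proof}
The series converges absolutely to some $z\in\F$. If $f\in L^1(\RR)$ and $\supp\hat f$ is compact, then $f=\sum_nf*\phi_n$ with finitely many nonzero terms, so $f*(y-z)=0$. Such $f$ are dense in $L^1(\RR)$, and properties (4) and (5) give $y=z$.
\end{proof}

\section{Elementary properties of the operator $\LL$}\label{sec:basic}

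As in \cite{BK}, the operator \eqref{op} is understood in the mild sense.

\begin{defn}\label{defop}
For $x,y\in\F$ we write $x\in D(\LL)$ and $\LL x=y$ if
\begin{equation}\label{mild}
x(t)=T(t-s)x(s)-\int_s^tT(t-\tau)y(\tau)\,d\tau,\qquad s\le t.
\end{equation}
The operator $\LL_{as}$ in $\F_{as}$ is defined in the same way, with $x,y\in\F_{as}$.
\end{defn}

A function $x$ satisfying \eqref{mild} is continuous, and it determines $y$: divide by $t-s$ and let $s\uparrow t$ at a Lebesgue point $t$ of $y$. It is also bounded, since taking norms in \eqref{mild} and integrating over $s\in[t-1,t]$ gives
\begin{equation}\label{sup}
\sup_{t\in\RR}\|x(t)\|\le\sup_{0\le r\le1}\|T(r)\|\,\big(\|x\|_{\St}+\|y\|_{\St}\big).
\end{equation}

Let $\K$ be the Banach convolution algebra of Bochner integrable kernels with values in the commutant of $\{T(t):t\ge0\}$. It contains $L^1(\RR)$.

\begin{lem}\label{basic}
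The operator $\LL$ in $\F$ has the following properties.
\begin{enumerate}
\item[(i)] It is closed.
\item[(ii)] If $G\in\K$ and $\LL x=y$, then $\LL(G*x)=G*y$.
\item[(iii)] If $x\in\F$ is continuously differentiable, takes values in $D(A)$, and $y=Ax-x'$ is a continuous function in $\F$, then $\LL x=y$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x_m\to x$ and $\LL x_m\to y$ in $\F$, hence in $\St$. By \eqref{sup}, the $x_m$ converge uniformly, and we may pass to the limit in \eqref{mild}.

(ii) Write \eqref{mild} for the pair $s-r\le t-r$, apply $G(r)$, and integrate over $r\in\RR$. Fubini's theorem applies because $x$ is bounded and $y\in\St$.

(iii) The function $\tau\mapsto T(t-\tau)x(\tau)$ has the derivative $-T(t-\tau)y(\tau)$. Integrate it over $[s,t]$.
\end{proof}

\section{Inversion of the operator $\LL$ in $\F_{as}$}\label{sec:main}

We prove Theorem \ref{thmBK} in the following form.

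\begin{thm}\label{main}
If $\F$ is homogeneous and \eqref{res} holds, then $\LL_{as}$ is invertible and
\[
\|\LL_{as}^{-1}\|\le 8M^2+4M.
\]
\end{thm}

This implies \eqref{oldest}, because $4+4M+2M^2>2(M+1)^2$ and $18\sqrt2/\pi>8$.

The proof needs one lemma. Put
\[
\delta=\frac1{2M},\qquad\psi(t)=\delta\phi(\delta t),\qquad\psi_a(t)=e^{iat}\psi(t),
\]
so that $\hat\psi_a$ is the triangle of height $1$ over $[a-\delta,a+\delta]$.

\begin{lem}\label{local}
For each $a\in\RR$ there is $G_a\in\K$ such that $\|G_a\|_1\le2M$ and
\[
\LL(G_a*y)=\psi_a*y\quad\text{for all }y\in\F.
\]
\end{lem}

\begin{proof}
Let $R=(A-iaI)^{-1}$ and $f_k(t)=e^{iat}\psi^{(k)}(t)$. Lemma \ref{bern} gives $\|f_k\|_1\le\delta^k$, whence $\|f_kR^k\|_1\le2^{-k}$. Since $R$ commutes with $T$, the series
\[
G_a=\sum_{k=0}^\infty f_kR^{k+1}
\]
converges in $\K$, and $\|G_a\|_1\le2M$. The smooth functions $u_k=f_k*y$ satisfy $u_k'=iau_k+u_{k+1}$, so by Lemma \ref{basic}(iii)
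\[
\LL(R^{k+1}u_k)=(A-iaI)R^{k+1}u_k-R^{k+1}u_{k+1}=R^ku_k-R^{k+1}u_{k+1}.
\]
Therefore
\[
\LL\sum_{k=0}^{m-1}R^{k+1}u_k=\psi_a*y-R^mu_m.
\]
The sums on the left tend to $G_a*y$ in $\F$, and $\|R^mu_m\|\le2^{-m}\|y\|$. As $\LL$ is closed, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C=8M^2+4M$ and $N=\lceil4M\rceil$, so that $N\delta\ge2$. Given $b\in\RR$, put $a_j=b-1+j\delta$, $0\le j\le N$. The triangles $\hat\psi_{a_j}$ add up to $1$ on $[a_0,a_N]\supseteq\supp\hat\phi_b$, and hence $\sum_j\psi_{a_j}*\phi_b=\phi_b$. By Lemma \ref{local}, the kernel $K_b=\sum_jG_{a_j}\in\K$ satisfies $\|K_b\|_1\le2M(N+1)\le C$ and
\begin{equation}\label{key}
\LL(K_b*\phi_b*y)=\phi_b*y,\qquad y\in\F.
\end{equation}

First apply \eqref{key} to a function $x\in D(\LL)$. By Lemma \ref{basic}(ii) it reads $K_b*\phi_b*\LL x=\phi_b*x$, so
\begin{equation}\label{apriori}
\|\phi_b*x\|\le C\|\phi_b*\LL x\|,\qquad b\in\RR.
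\end{equation}
Summing over $b\in\ZZ$, we see that $\LL x\in\F_{as}$ implies $x\in\F_{as}$ and $\|x\|_{as}\le C\|\LL x\|_{as}$. In particular, $\LL_{as}$ is injective.

Now let $y\in\F_{as}$. The series $x=\sum_{n\in\ZZ}K_n*\phi_n*y$ converges absolutely in $\F$. Since $\LL$ is closed, \eqref{key} and Lemma \ref{sum} give $\LL x=y$. By the previous paragraph, $x\in\F_{as}$ and $\|x\|_{as}\le C\|y\|_{as}$.
\end{proof}

\begin{rem}
The companion result \cite[Theorem 3.3]{BK} states that $\LL$ is invertible in $\F$ itself when $T$ is hyperbolic. We have not used it, but it needs no Beurling spectrum either: in view of \eqref{sup}, the classical dichotomy argument (cf.\ \cite{CL}) applies. Let $P$ be the Riesz projection of $T(1)$ for the unit disc and $Q=I-P$. Then $T$ extends to a group on $QX$, and the kernel $H$ equal to $-T(t)P$ for $t\ge0$ and to $T(t)Q$ for $t<0$ decays exponentially. Equation \eqref{mild} is equivalent to the pair
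\begin{align*}
Px(t)&=T(t-s)Px(s)-\int_s^tT(t-\tau)Py(\tau)\,d\tau,\\
Qx(s)&=T(s-t)Qx(t)+\int_s^tT(s-\tau)Qy(\tau)\,d\tau.
\end{align*}
The function $x=H*y\in\F$ satisfies both, as one sees by splitting the integrals defining $Px(t)$ and $Qx(s)$ at $s$ and $t$, respectively. Conversely, any solution $x\in\F$ is bounded, so letting $s\to-\infty$ in the first equation and $t\to\infty$ in the second gives $x=H*y$.
\end{rem}

\section{An example}\label{sec:ex}

In the proof above, one factor $M$ comes from the geometric series and another from the number of triangles. We close by showing that both are needed, even for bounded generators. The operator below is a continuous-time variant of an example of Shields \cite{S}.

Let $X$ be the Banach algebra of absolutely continuous functions on $[0,1]$ with the norm $\|v\|_\infty+\|v'\|_1$, and let $\F=L^1(\RR,X)$. For $0<\varepsilon\le1$ define
\[
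(Av)(\xi)=(i\xi-\varepsilon)v(\xi),
\]
so that $\|A\|\le3$. The operator $(A-iaI)^{-1}$ multiplies by $r_a(\xi)=(i(\xi-a)-\varepsilon)^{-1}$. We have $\|r_a\|_\infty\le1/\varepsilon$, with equality for $a=0$, and $\|r_a'\|_1\le\int_\RR(\xi^2+\varepsilon^2)^{-1}d\xi=\pi/\varepsilon$. Thus \eqref{res} holds with
\[
1/\varepsilon\le M\le(1+\pi)/\varepsilon.
\]

The orbit $w(t)=e^{tA}\mathbf 1$ satisfies $\|w(t)\|_X=(1+|t|)e^{-\varepsilon t}$. Fix a smooth function $\theta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$, and put $x=\theta w\in\F$. Then $y=\LL x=-\theta'w$ is supported in $[-1,0]$, and the norms of $y$, $y'$, $y''$ in $\F$ are bounded independently of $\varepsilon$. Integrating by parts twice in $\int_\RR e^{in\tau}\phi(\tau)y(t-\tau)\,d\tau$ and using Lemma \ref{bern}, we get
\[
\|\phi_n*y\|\le n^{-2}\big(\|y\|+2\|y'\|+\|y''\|\big),\qquad n\ne0.
\]
Hence $\|y\|_{as}\le c$ with $c$ independent of $\varepsilon$. By \eqref{apriori} we have $x\in\F_{as}$, and Lemma \ref{sum} gives
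\[
\|x\|_{as}\ge\|x\|\ge\int_0^\infty te^{-\varepsilon t}dt=\varepsilon^{-2}.
\]
Consequently $\|\LL_{as}^{-1}\|\ge c^{-1}(1+\pi)^{-2}M^2$, while $M\to\infty$ as $\varepsilon\to0$.

\end{document}
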